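\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Joinings with measurably distal systems:\\ unique lifting and maximal correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moreira, Richter and Robertson proved that a joining with a measurably distal action of a countable group is the product measure whenever its projection to the Kronecker factors is. We show that every joining of the Kronecker factors with compact Markov operator has exactly one lift. For ergodic systems we show that non-uniqueness is confined to a countable union of weak Dirichlet sets, and that for amenable groups this criterion is optimal. We also bound the correlation above the Kronecker factor in terms of the distal height, with an exponent that is optimal up to a factor of two.
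\end{abstract}

\section{Introduction}

Let $G$ be a countable group. A $G$ \textbf{system} is a measure preserving action of $G$ on a standard probability space. Following Furstenberg \cite{Fur67}, a \textbf{joining} of systems $\X$ and $\Y$ is a coupling of their measures that is invariant under the diagonal action. Every joining $\lambda$ projects to a joining $\kappa$ of the Kronecker factors $\K\X$ and $\K\Y$, and we call $\lambda$ a \textbf{lift} of $\kappa$. Each $\kappa$ has at least one lift, the relatively independent one. The systems are \textbf{quasi-disjoint} if the product measure has no other lift.

\begin{theorem}[Moreira, Richter and Robertson \cite{MRR}]\label{thm:mrr}
A measurably distal $G$ system is quasi-disjoint from every $G$ system.
\end{theorem}

For ergodic $\mathbb Z$ systems this goes back to Berg \cite{Ber71,Ber72}, whose formulation is that Haar almost every ergodic joining of the Kronecker factors has only one ergodic lift. Non-distal systems with the same property come from work of Glasner and Weiss \cite{GW}. Benzoni \cite{Ben} studied the property for general extensions, under the name confinement, and G\'orska, Lema\'nczyk and de la Rue \cite{GLR} used it to describe the systems disjoint from all ergodic ones. In these works the base factors are assumed to be independent. Here we determine how much dependence can be allowed.

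Write $\Phi_\lambda f=\E_\lambda(f|\Y)$ for the Markov operator of $\lambda$, and $\|\cdot\|_\ess$ for the distance to the compact operators. Put
\[
\rho(\lambda)=\big\|\Phi_\lambda|_{L^2(\K\X)}\big\|_\ess=\|\Phi_\kappa\|_\ess,
\qquad
r(\lambda)=\big\|\Phi_\lambda|_{L^2(\X)\ominus L^2(\K\X)}\big\|.
\]
Thus $r(\lambda)=0$ exactly when $\lambda$ is the relatively independent lift of $\kappa$. Our first result needs no ergodicity. Theorem~\ref{thm:mrr} is the case in which $\Phi_\kappa$ has rank one.

\begin{theorem}\label{thm:compact}
Let $\X$ be a measurably distal $G$ system and let $\Y$ be any $G$ system. Every joining of $\K\X$ and $\K\Y$ with compact Markov operator has exactly one lift.
\end{theorem}

For ergodic systems we can go further. There is then a compact metrizable group $C$, with a homomorphism $G\to C$ of dense image, such that $\K\X=C/H$ and $\K\Y=C/H'$. For a probability measure $\sigma$ on $C$, let $\kappa_\sigma$ be the law of $(xH,xtH')$, where $x$ is Haar distributed and $t$ is independent of $x$ with law $\sigma$. Every joining of the Kronecker factors has this form, and the ergodic ones come from point masses. On $L^2(C)$ define $R_tb(x)=b(xt)$ and $R_\sigma=\int R_t\,d\sigma(t)$. By the Peter--Weyl theorem, $\|R_\sigma\|_\ess=\limsup_\pi\|\pi(\sigma)\|$, where $\pi$ runs over the irreducible representations of $C$.

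\begin{definition}
A Borel set $D\subset C$ is a \textbf{weak Dirichlet set} if $\|R_\sigma\|_\ess=1$ for every probability measure $\sigma$ carried by $D$.
\end{definition}

On the circle this is the classical condition $\limsup_n|\hat\sigma(n)|=1$. Weak Dirichlet sets there are null for Haar measure and for every Rajchman measure. They are also null for the middle-thirds Cantor measure $\mu$, since by self-similarity every probability $\sigma\ll\mu$ satisfies $\limsup_n|\hat\sigma(n)|\le\limsup_{\xi\in\mathbb R,\,|\xi|\to\infty}|\hat\mu(\xi)|<1$.

\begin{theorem}\label{thm:exceptional}
Let $\X$ and $\Y$ be ergodic $G$ systems, with $\X$ measurably distal. There is a countable union $\mathcal E\subset C$ of weak Dirichlet sets such that $\kappa_\sigma$ has exactly one lift whenever $\sigma(\mathcal E)=0$.
\end{theorem}

For amenable groups nothing more can be said.

\begin{theorem}\label{thm:converse}
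Let $G$ be amenable and let $\sigma$ be a probability measure on $C$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sigma$ vanishes on every weak Dirichlet set;
\item[(ii)] $\kappa_\sigma$ has exactly one lift for all ergodic $\X$ and $\Y$ with Kronecker factor $C$, with $\X$ measurably distal;
\item[(iii)] $\kappa_\sigma$ has exactly one lift for all two-point extensions $\X$ and $\Y$ of $C$ whose Kronecker factor is $C$.
\end{enumerate}
\end{theorem}

Some hypothesis on $G$ is needed, because ergodic distal actions of property (T) groups are their own Kronecker factors (Chifan and Peterson; see \cite{IT}). For abelian groups we obtain the optimal form of Berg's theorem for every pair of Kronecker factors.

\begin{corollary}\label{cor:abelian}
Let $G$ be abelian, let $\sigma$ be invariant under $H+H'$, and let $\bar\sigma$ be its image in the joint Kronecker factor $K=C/(H+H')$. Then $\bar\sigma$ vanishes on the weak Dirichlet subsets of $K$ if and only if $\kappa_\sigma$ has exactly one lift for all ergodic $\X$ and $\Y$ with Kronecker factors $C/H$ and $C/H'$, with $\X$ measurably distal.
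\end{corollary}

Theorem~\ref{thm:compact} says that $\rho=0$ implies $r=0$. Its natural quantitative form would be $r\le\rho$, which would make the maximal correlation of $\X$ and $\Y$ equal to that of their Kronecker factors. This holds in height two and fails in general. Height is the length of the distal tower, Kronecker systems having height one.

\begin{theorem}\label{thm:height}
Let $\X$ be an ergodic, measurably distal $G$ system of height at most $k$, where $2\le k<\infty$. Every joining $\lambda$ of $\X$ with any $G$ system satisfies
\[
r(\lambda)\le\rho(\lambda)^{2^{2-k}}.
\]
\end{theorem}

\begin{theorem}\label{thm:example}
Let $G=\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$. For every $k\ge3$ there is an ergodic, measurably distal $G$ system of height at most $k$ with a self-joining $\lambda$ satisfying
\[
r(\lambda)\ge1-2^{2-k},\qquad \rho(\lambda)\le1-2\prod_{i=1}^{k-1}(1-2^{-i})<\frac12 .
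\]
There is also an ergodic, measurably distal $G$ system with a self-joining for which $\rho<1/2$ and $r=1$.
\end{theorem}

So equality is attained in Theorem~\ref{thm:height} for $k=3$, with $\rho=1/4$. For no $k\geq 3$ can the exponent be doubled, because $4^{-u}\le1-u$ on $[0,1/2]$. For $k=2$ equality holds for mixtures of the diagonal and product joinings of a system of height two. We do not determine the exact exponent for $k\ge4$, nor whether $r\le\rho$ always holds when $G=\mathbb Z$.

Several ideas below have earlier sources. A cocycle over a rotation that is cohomologous to a positive measure set of its translates is cohomologous to a constant; this goes back to Moore and Schmidt \cite{MS} (see also \cite{CM}). Proposition~\ref{prop:saturation} is modelled on the saturation inequality of Host, M\'ela and Parreau \cite{HMP} for eigenvalue groups of nonsingular transformations. Building cocycles from almost invariant sets is a device of Schmidt \cite{Sch}. Tensor squares were used to lift spectral gaps from tori to nilmanifolds by Bekka and Heu \cite{BH} and by Bekka and Guivarc'h \cite{BG}.

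\paragraph{Structure of the paper:}
Section~\ref{sec:prelim} collects facts about the distal tower. Section~\ref{sec:compact} proves Theorem~\ref{thm:compact}. Section~\ref{sec:exceptional} proves Theorem~\ref{thm:exceptional} by means of orthogonality relations for traces of cocycles. Section~\ref{sec:converse} proves Theorem~\ref{thm:converse} and Corollary~\ref{cor:abelian}, and Section~\ref{sec:height} proves Theorems~\ref{thm:height} and~\ref{thm:example}. Section~\ref{sec:questions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $T^gf(x)=f(gx)$ and identify factors with invariant sub-$\sigma$-algebras.

\subsection{Averages over $G$}

Fix a symmetric probability measure $\nu$ on $G$ with full support and $\nu(e)\ge1/2$. Put
\[
\M_g\,\phi(g)=\lim_{N\to\infty}\sum_g\nu^{*N}(g)\phi(g)
\]
when the limit exists. For a unitary (left or right) action $U$ of $G$, the operator $\sum\nu(g)U_g$ is a positive contraction. Hence $\M_gU_g$ exists strongly and is the projection onto the invariant vectors.

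Call a bounded family $(b_g)$ in a Hilbert space \textbf{null} if $\M_g\|b_g\|^2=0$, and \textbf{weakly null} if $\M_g|\langle b_g,v\rangle|^2=0$ for all $v$. If $U$ has no non-zero finite-dimensional invariant subspace, then every orbit $(U_gv)$ is weakly null. Compact operators send weakly null families to null families. So if $(a_g)$ is bounded and $(b_g)$ is weakly null, every bounded operator $A$ satisfies
\begin{equation}\label{eq:ess}
|\M_g\langle a_g,Ab_g\rangle|\le\|A\|_\ess\big(\M_g\|a_g\|^2\big)^{1/2}\big(\M_g\|b_g\|^2\big)^{1/2},
\end{equation}
provided the means exist.

\subsection{Distal systems}

Let $\ZZ$ be a factor of $\X$. A \textbf{frame} over $\ZZ$ is a bounded measurable map $F:X\to\mathbb C^d$ such that $F(gx)=\varphi(g,x)F(x)$, where $\varphi$ is a $\ZZ$-measurable cocycle with values in $U(d)$. We use the Furstenberg--Zimmer dichotomy in the following form (\cite{Fur77,Zim}; for general groups and without ergodicity see \cite[Chapter 3]{KL} and \cite{EHK}).

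\begin{quote}
The entries of frames over $\ZZ$ span a dense subspace of $L^2(\K(\X|\ZZ))$ for a factor $\K(\X|\ZZ)$ containing $\ZZ$. A bounded function $f$ is orthogonal to this space if and only if $\E(T^gf\cdot\bar f|\ZZ)$ is null, and in that case $\E(T^gf\cdot\bar f'|\ZZ)$ is null for every bounded $f'$.
\end{quote}

If $F$ is a frame then so is $F-\E(F|\ZZ)$. Thus the frames with $\E(F|\ZZ)=0$ account for $L^2(\K(\X|\ZZ))\ominus L^2(\ZZ)$.

Let $\X_0$ be trivial, put $\X_{\eta+1}=\K(\X|\X_\eta)$, and take joins at limit ordinals. Then $\X_1=\K\X$. The system is \textbf{measurably distal} if $\X=\X_\eta$ for some $\eta$, and the least such $\eta$ is its \textbf{height}. The next lemma is standard.

\begin{lemma}\label{lem:natural}
If $\X$ is a factor of $\W$ then $\E(f|\W_\eta)=\E(f|\X_\eta)$ for all $f\in L^2(\X)$ and all $\eta$. Consequently $\Phi_\lambda\E(\cdot|\X_\eta)=\E(\cdot|\Y_\eta)\Phi_\lambda$ for every joining $\lambda$ of $\X$ and $\Y$.
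\end{lemma}

\begin{proof}
We use induction on $\eta$, the limit steps following from martingale convergence. Assume the claim for $\eta$. Frames over $\X_\eta$ are frames over $\W_\eta$, so $\X_{\eta+1}\subset\W_{\eta+1}$. If $f\in L^\infty(\X)$ is orthogonal to $L^2(\X_{\eta+1})$, then $\E(T^gf\cdot\bar f|\W_\eta)=\E(T^gf\cdot\bar f|\X_\eta)$ is null, so $f$ is orthogonal to $L^2(\W_{\eta+1})$. This gives the claim for $\eta+1$. For the last assertion, regard $\X$ and $\Y$ as factors of the system defined by $\lambda$.
\end{proof}

By the lemma, our class of distal systems is closed under factors and inverse limits. A group extension $\X$ of $\ZZ$ satisfies $\X=\K(\X|\ZZ)$, so the class contains every system called distal in \cite{MRR}.

We also need two facts about ergodic systems (see \cite{Zim} and \cite[Chapters 3, 6 and 9]{Gla}). First, $\K(\X|\ZZ)$ is a factor, over $\ZZ$, of an ergodic compact group extension of $\ZZ$. Second, every intermediate factor of an ergodic compact group extension is the quotient by a closed subgroup.

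\subsection{Joinings of Kronecker factors}\label{sec:kron}

A joining $\kappa$ of $C/H$ and $C/H'$ has a relatively independent lift to $C\times C$. This lift is invariant under $G$, hence under the diagonal left action of $C$. It is therefore the law of $(x,xt)$, with $x$ Haar distributed and $t$ independent of $x$. The law $\sigma$ of $t$ satisfies $\kappa=\kappa_\sigma$, and for this choice of $\sigma$ we have $\|R_\sigma\|_\ess=\|\Phi_\kappa\|_\ess$.

For ergodic $\X$ and $\Y$ as in the introduction, let $\tilde\X$ be the relatively independent joining of $\X$ and $C$ over $\K\X$. Define $\tilde\Y$ in the same way.

\begin{lemma}\label{lem:unfold}
The systems $\tilde\X$ and $\tilde\Y$ are ergodic with Kronecker factor $C$. For any $\sigma$, every lift of $\kappa_\sigma$ is the projection of an integral $\int\lambda_t\,d\sigma(t)$, where $\lambda_t$ is a joining of $\tilde\X$ and $\tilde\Y$ under which the two $C$ coordinates satisfy $y=xt$.
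\end{lemma}

\begin{proof}
The space $L^2(\tilde\X)\ominus L^2(C)$ is spanned by the products $fa$, with $f\in L^\infty(\X)$ orthogonal to $L^2(\K\X)$ and $a\in L^\infty(C)$. By Lemma~\ref{lem:natural} these are orthogonal to $L^2(\K\tilde\X)$. This proves the first claim.

Given a lift $\lambda$, take its relatively independent joining over $\kappa_\sigma$ with the system of pairs $(x,t)$, on which $G$ moves only $x$. Disintegrate over the invariant coordinate $t$. By ergodicity, almost every conditional measure has the correct marginals on $X$, $Y$ and $C$. By Lemma~\ref{lem:natural}, in any joining $\X$ is independent of $C$ relative to $\K\X$, and likewise for $\Y$. So the conditional measures are joinings of $\tilde\X$ and $\tilde\Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:compact}}\label{sec:compact}

Fix a joining $\lambda$ of $\X$ and $\Y$, and write $\Phi=\Phi_\lambda$.

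\begin{lemma}\label{lem:frame}
Let $F$ be a frame over a factor $\ZZ$ of $\X$. Suppose that
\begin{equation}\label{eq:family}
\Phi\,\E\big(T^g(aF_i)\cdot\overline{a'F_j}\,\big|\,\ZZ\big)
\end{equation}
is null for all $i,j$ and all $a,a'\in L^\infty(\ZZ)$. Then $\Phi F_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Put $s=\E_\lambda(F|\ZZ\vee\Y)$ and $B=\E(FF^*|\ZZ)$. Then $T^gs=\varphi(g,\cdot)s$ and $\E(T^gF\cdot F^*|\ZZ)=\varphi(g,\cdot)B$. So for every $g$,
\[
\int s^*Bs\,d\lambda=\sum_{i,j}\int T^g\bar s_i\cdot\E(T^gF_i\cdot\bar F_j|\ZZ)\cdot s_j\,d\lambda .
\]
Approximate $\bar s_i$ and $s_j$ in $L^2$ by finite sums of products $a\otimes b$ and $\bar a'\otimes b'$, with $a,a'\in L^\infty(\ZZ)$ and $b,b'\in L^\infty(\Y)$. The error is uniform in $g$. Each resulting term is the integral of \eqref{eq:family} against $T^gb\cdot b'$, so its mean is zero. Hence $Bs=0$. But $F$ takes its values in the range of $B$, and therefore so does $s$. Thus $s=0$ and $\Phi F=\E_\lambda(s|\Y)=0$.
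\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Suppose $\rho(\lambda)=0$. We show by induction on $\eta\ge1$ that $\Phi$ vanishes on $L^2(\X_\eta)\ominus L^2(\X_1)$. Limit steps are immediate.

If the claim holds for $\eta$, then $\Phi$ is compact on $L^2(\X_\eta)$. Let $F$ be a frame over $\ZZ=\X_\eta$ with $\E(F|\ZZ)=0$. The function $aF_i$ is orthogonal to $L^2(\K\X)$, so $T^g(aF_i)\cdot\overline{a'F_j}$ is weakly null. Compactness makes \eqref{eq:family} null, and Lemma~\ref{lem:frame} gives the claim for $\eta+1$. Hence $r(\lambda)=0$.
\end{proof}

The same lemma shows that a second lift, if there is one, can be seen in the second layer of the tower.

\begin{proposition}\label{prop:second}
If $\X$ is measurably distal and $\Phi$ vanishes on $L^2(\X_2)\ominus L^2(\X_1)$, then $r(\lambda)=0$.
\end{proposition}

\begin{proof}
Run the same induction from $\eta=2$. The inductive hypothesis says that $\Phi\,\E(\cdot|\X_\eta)=\Phi\,\E(\cdot|\X_1)$. Now $aF_i$ is orthogonal to $L^2(\K(\X|\X_1))$, so $\E(T^g(aF_i)\cdot\overline{a'F_j}|\X_1)$ is null. Thus \eqref{eq:family} is again null.
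\end{proof}

\section{The exceptional set}\label{sec:exceptional}

\subsection{Traces of cocycles}

For a cocycle $\varphi:G\times C\to U(d)$, let $G$ act on $L^2(C;\mathbb C^d)$ by
\[
U^\varphi_gv(x)=\varphi(g,x)^{-1}v(gx).
\]
Call $\varphi$ \textbf{weakly mixing} if $U^\varphi$ has no non-zero finite-dimensional invariant subspace. Let $\Hom(\psi,\varphi)$ be the space of measurable matrix functions $u$ with $u(gx)=\varphi(g,x)u(x)\psi(g,x)^{-1}$. These are the invariant vectors of $U^{\varphi\otimes\bar\psi}$. By ergodicity their pointwise inner products are constant, so the space is finite-dimensional.

Call $\varphi$ \textbf{irreducible} if $\Hom(\varphi,\varphi)$ consists of scalars. The usual proof of Schur's lemma applies. Every cocycle is cohomologous to a direct sum of irreducible ones. For irreducible $\varphi$ and $\psi$, the dimension of $\Hom(\psi,\varphi)$ is $1$ if they are cohomologous, written $\varphi\cong\psi$, and is $0$ otherwise.

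Put $\psi^t(g,x)=\psi(g,xt)$ and $\tau_\varphi(g)=\tr\varphi(g,\cdot)\in L^\infty(C)$. Fix continuous functions $w_n\ge0$ on $C$, of integral one, whose supports shrink to the identity. We regard them as functions on $G$ as well.

\begin{lemma}\label{lem:trace}
We have $\M_gw_n(g)=1$ and
\[
\lim_{n\to\infty}\M_g\,w_n(g)\langle\tau_\varphi(g),\tau_\psi(g)\rangle=\dim\Hom(\psi,\varphi).
\]
If $\varphi$ is weakly mixing then $(\tau_\varphi(g))$ is weakly null.
\end{lemma}

\begin{proof}
Let $\Psi$ be any cocycle and let $(\epsilon_i)$ be the standard basis. For bounded $a$ and $b\in L^2(C)$,
\begin{equation}\label{eq:coefficient}
\int a(gx)\overline{b(x)}\;\overline{\tr\Psi(g,x)}\,dx=\sum_i\langle U_g^\Psi(a\epsilon_i),b\epsilon_i\rangle .
\end{equation}
Taking $a=1$ gives the last assertion.

Let $(e_j)$ be an orthonormal basis for the invariant vectors of $U^\Psi$. The mean of \eqref{eq:coefficient} is $\sum_j\iint a(y)\overline{b(x)}\langle e_j(x),e_j(y)\rangle\,dx\,dy$. Approximating $w_n(yx^{-1})$ uniformly by sums of functions $a(y)\overline{b(x)}$, we obtain
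\[
\M_g\,w_n(g)\int\overline{\tr\Psi(g,x)}\,dx=\sum_j\int w_n(s)\int\langle e_j(x),e_j(sx)\rangle\,dx\,ds .
\]
The right side tends to the number of the $e_j$. Take $\Psi=1$ for the first assertion and $\Psi=\varphi\otimes\bar\psi$ for the second.
\end{proof}

\begin{proposition}\label{prop:saturation}
Let $(\varphi_i)$ and $(\psi_j)$ be countable families of irreducible, weakly mixing cocycles, with no two members of the same family cohomologous. The sets $D_{ij}=\{t\in C:\varphi_i\cong\psi_j^t\}$ are Borel. For every probability measure $\sigma$ on $C$ and all $\alpha_i,\beta_j\ge0$ in $\ell^2$,
\[
\sum_{i,j}\alpha_i\beta_j\,\sigma(D_{ij})\le\|R_\sigma\|_\ess\,\|\alpha\|_2\|\beta\|_2 .
\]
In particular, each $D_{ij}$ is a weak Dirichlet set.
\end{proposition}

\begin{proof}
Since $R_t\tau_\psi(g)=\tau_{\psi^t}(g)$, Lemma~\ref{lem:trace} gives
\[
1_{D_{ij}}(t)=\lim_n\M_g\,w_n(g)\langle\tau_{\varphi_i}(g),R_t\tau_{\psi_j}(g)\rangle .
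\]
This is an iterated limit of continuous functions of $t$, so $D_{ij}$ is Borel.

We may assume that the families are finite. Put $a_g=\sum\alpha_i\tau_{\varphi_i}(g)$ and $b_g=\sum\beta_j\tau_{\psi_j}(g)$. By dominated convergence, used for both limits,
\[
\lim_n\M_g\,w_n(g)\langle a_g,R_\sigma b_g\rangle=\sum_{i,j}\alpha_i\beta_j\,\sigma(D_{ij}).
\]
By Lemma~\ref{lem:trace}, $\M_gw_n(g)\|a_g\|^2\to\|\alpha\|_2^2$ and $\M_gw_n(g)\|b_g\|^2\to\|\beta\|_2^2$. Apply \eqref{eq:ess} to $w_n(g)^{1/2}a_g$ and $w_n(g)^{1/2}b_g$, and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exceptional}}

Let $F$ and $F'$ be frames of $\tilde\X$ over $C$, with cocycles $\varphi$ and $\varphi'$. Then $\E(FF'^*|C)\in\Hom(\varphi',\varphi)$. Splitting frames into irreducible pieces therefore gives an orthogonal decomposition
\[
L^2(\tilde\X_2)\ominus L^2(C)=\bigoplus_i\mathcal H_i .
\]
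Here the $\varphi_i$ are pairwise non-cohomologous irreducible cocycles, and $\mathcal H_i\neq0$ is the closed $L^\infty(C)$-module generated by the entries of those frames $F$ with cocycle $\varphi_i$ and $\E(F|C)=0$. The sum is countable by separability.

For such an $F\ne0$, the matrix $\E(FF^*|C)$ is a positive scalar. So $v\mapsto v^*F$ is a multiple of a conjugate-linear isometry, and it intertwines $U^{\varphi_i}$ with the action on a subspace of $L^2(\tilde\X)\ominus L^2(\K\tilde\X)$. Hence $\varphi_i$ is weakly mixing.

Define $\psi_j$ and $\mathcal H'_j$ in the same way for $\tilde\Y$, and put $\mathcal E=\bigcup_{i,j}D_{ij}$. By Proposition~\ref{prop:saturation}, $\mathcal E$ is a countable union of weak Dirichlet sets.

Let $\lambda$ be a lift of $\kappa_\sigma$, and let $\lambda_t$ be as in Lemma~\ref{lem:unfold}. If $F$ and $F'$ are frames of $\tilde\X$ and $\tilde\Y$ with cocycles $\varphi_i$ and $\psi_j$, then $\E_{\lambda_t}(FF'^*|C)\in\Hom(\psi_j^t,\varphi_i)$. So $\mathcal H_i$ and $\mathcal H'_j$ are orthogonal in $L^2(\lambda_t)$ unless $t\in D_{ij}$.

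Now take $f\in L^2(\X_2)\ominus L^2(\X_1)$ and $h\in L^2(\Y)$. By Lemma~\ref{lem:natural}, $f$ lies in $\bigoplus\mathcal H_i$, and $\Phi_{\lambda_t}f$ lies in $\bigoplus\mathcal H_j'$. Writing $f_i$ and $h_j$ for the projections of $f$ and $h$ to $\mathcal H_i$ and $\mathcal H_j'$, we get
\begin{equation}\label{eq:layer}
|\langle\Phi_\lambda f,h\rangle|\le\sum_{i,j}\|f_i\|\,\|h_j\|\,\sigma(D_{ij}).
\end{equation}
If $\sigma(\mathcal E)=0$ the right side vanishes, and Proposition~\ref{prop:second} gives $r(\lambda)=0$. \qed

\medskip
Choose $\sigma$ as in Subsection~\ref{sec:kron}. Then \eqref{eq:layer} and Proposition~\ref{prop:saturation} show that every joining $\lambda$ of two ergodic systems satisfies
\begin{equation}\label{eq:two}
\big\|\Phi_\lambda|_{L^2(\X_2)\ominus L^2(\X_1)}\big\|\le\rho(\lambda).
\end{equation}

\section{Joinings with more than one lift}\label{sec:converse}

In this section $H$ and $H'$ are trivial until the proof of Corollary~\ref{cor:abelian}, and $m$ denotes Haar measure on $C$.

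\subsection{Almost invariant signs}

\begin{lemma}\label{lem:signs}
Suppose that $G$ is amenable and $\|R_\sigma\|_\ess=1$. There are measurable functions $a_n,b_n:C\to\{\pm1\}$ such that
\begin{enumerate}
\item[(a)] $\sum_nm\{x:a_n(gx)\ne a_n(x)\}<\infty$ for every $g\in G$;
\item[(b)] $\sum_n\kappa_\sigma\{(x,y):a_n(x)\ne b_n(y)\}<\infty$;
\item[(c)] $\int\langle R_sa_n,a_n\rangle^2\,ds\to0$ and $\int\langle R_sb_n,b_n\rangle^2\,ds\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite set $S\subset G$ and $\varepsilon>0$. Choose a finite non-empty $\Sigma\subset G$ with $|\Sigma g\triangle\Sigma|\le\varepsilon^2|\Sigma|$ for all $g\in S$.

For any $N$ there are pairwise inequivalent irreducible representations $\pi_1,\dots,\pi_N$ of $C$, and unit vectors $v_i,v_i'$, with $\int\|\pi_i(t)v_i'-v_i\|^2\,d\sigma(t)\le\varepsilon^4$. Put $\pi=\bigoplus\pi_i$, $v=N^{-1/2}\sum v_i$ and $v'=N^{-1/2}\sum v'_i$. Then $\int\|\pi(t)v'-v\|\,d\sigma(t)\le\varepsilon^2$. By Schur orthogonality, $\int|\langle\pi(s)v,v\rangle|^2\,ds\le1/N$, and the same holds for $v'$.

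Let $p(x)$ be the average over $h\in\Sigma$ of the orthogonal projections onto the lines spanned by $\pi(hx)v$. Put $\zeta(x)=p(x)^{1/2}$, a unit vector in the Euclidean space of Hermitian matrices. Define $p'$ and $\zeta'$ from $v'$ in the same way. In trace norm,
\[
\|p(gx)-p(x)\|_1\le\varepsilon^2\quad(g\in S),\qquad \|p(x)-p'(xt)\|_1\le2\|v-\pi(t)v'\|.
\]
The Powers--St{\o}rmer inequality $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ \cite{PS} gives
\begin{equation}\label{eq:close}
\|\zeta(gx)-\zeta(x)\|_2\le\varepsilon\quad(g\in S),\qquad\int\|\zeta(x)-\zeta'(y)\|_2\,d\kappa_\sigma\le2\varepsilon .
\end{equation}
Since $\zeta(x)$ has rank at most $|\Sigma|$,
\begin{equation}\label{eq:far}
\iint\langle\zeta(x),\zeta(y)\rangle^2\,dx\,dy\le|\Sigma|\iint\tr\big(p(x)p(y)\big)\,dx\,dy\le\frac{|\Sigma|}N,
\end{equation}
and similarly for $\zeta'$.

We now round by a random hyperplane. Let $\gamma$ be a standard Gaussian vector in the space of Hermitian matrices. Let $a(x)$ and $b(x)$ be the signs of $\langle\gamma,\zeta(x)\rangle$ and $\langle\gamma,\zeta'(x)\rangle$. Two unit vectors receive different signs with probability at most half their distance. By \eqref{eq:close}, the sets in (a), for $g\in S$, and in (b) have expected measure at most $\varepsilon$. Next,
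\[
\E\int\langle R_sa,a\rangle^2\,ds=\iiint\E\big[a(x)a(xs)a(y)a(ys)\big]\,dx\,dy\,ds .
\]
Any two of the four points $x,xs,y,ys$ are independent and Haar distributed. By \eqref{eq:far}, the covariance matrix of the four underlying Gaussian variables tends to the identity in measure as $N\to\infty$. So the integral tends to zero, and the same holds for $b$.

Take $N$ so large that both expectations are at most $\varepsilon$. For some $\gamma$, all $|S|+3$ quantities are then at most $(|S|+3)\varepsilon$. Finally let $S=S_n$ exhaust $G$, and choose $\varepsilon$ with $(|S_n|+3)\varepsilon\le2^{-n}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:converse} and Corollary~\ref{cor:abelian}}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:exceptional} shows that (i) implies (ii), and (ii) contains (iii). Suppose that $\sigma(D)>0$ for a weak Dirichlet set $D$. It suffices to find two lifts for $\sigma(\cdot|D)$, since the rest of $\sigma$ can be lifted relatively independently. So assume $\|R_\sigma\|_\ess=1$, and take $a_n,b_n$ from Lemma~\ref{lem:signs}. By (b) and the invariance of $\kappa_\sigma$, the $b_n$ also satisfy (a).

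For $\omega\subset\mathbb N$ define
\[
\varphi_\omega(g,x)=\prod_{n\in\omega}a_n(gx)a_n(x),\qquad
\psi_\omega(g,y)=\prod_{n\in\omega}b_n(gy)b_n(y),\qquad
u(x,y)=\prod_{n\in\omega}a_n(x)b_n(y).
\]
By the Borel--Cantelli lemma these products converge almost everywhere, the last with respect to $\kappa_\sigma$. They satisfy $u(gx,gy)u(x,y)=\varphi_\omega(g,x)\psi_\omega(g,y)$.

Let $\X$ and $\Y$ be the extensions of $C$ by the cocycles $\varphi_\omega$ and $\psi_\omega$. Draw $(x,y)$ from $\kappa_\sigma$ and let $\epsilon$ be an independent uniform sign. The law of $\big((x,\epsilon),(y,\epsilon u(x,y))\big)$ is a joining that projects to $\kappa_\sigma$, and it is not relatively independent over $\kappa_\sigma$.

It remains to choose $\omega$ so that both Kronecker factors equal $C$, that is, so that $\varphi_\omega$ and $\psi_\omega$ are weakly mixing. We show that Haar almost every $\omega\in(\mathbb Z/2\mathbb Z)^{\mathbb N}$ works. By symmetry we consider only $\varphi_\omega$.

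Give the $\{\pm1\}$-valued functions and cocycles the topology of convergence in measure. The coboundary map is a continuous injection from functions modulo sign into cocycles. By the Lusin--Souslin theorem its image and its inverse are Borel. The map $(\omega,s)\mapsto\varphi_\omega\varphi_\omega^s$ is continuous and is a homomorphism in $\omega$. So
\[
\Omega_s=\{\omega:\varphi_\omega\varphi_\omega^s\text{ is a coboundary}\}
\]
is a subgroup, and $\{(\omega,s):\omega\in\Omega_s\}$ is Borel.

Suppose that $\Omega_s$ has positive measure. Then it is open. The transfer function, taken modulo sign, is a Borel homomorphism on $\Omega_s$ and hence continuous. At $\omega=\{n\}$ it equals $a_n\cdot R_sa_n$, so $|\langle R_sa_n,a_n\rangle|\to1$. By (c) and Fatou's lemma this happens only for a null set of $s$. By Fubini's theorem, for almost every $\omega$ the cocycle $\varphi_\omega\varphi_\omega^s$ is a coboundary only for a null set of $s$.

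Fix such an $\omega$ and suppose that $v_1,\dots,v_d$ is an orthonormal basis of a non-zero invariant subspace for $U^{\varphi_\omega}$. The function $u_s(x)=\operatorname{Re}\sum_iv_i(xs)\overline{v_i(x)}$ satisfies $u_s(gx)=\varphi_\omega(g,x)\varphi_\omega(g,xs)u_s(x)$, so it has constant modulus. It is non-zero for $s$ near the identity, and then its sign is a transfer function for $\varphi_\omega\varphi_\omega^s$. This contradicts the choice of $\omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
Suppose that $\bar\sigma$ charges a weak Dirichlet set. Carry out the preceding construction over $K$, and pull the two cocycles back to $C/H$ and $C/H'$. As in Lemma~\ref{lem:unfold}, the resulting systems have these as their Kronecker factors. The pulled back function $u$ gives a second lift.

For the other direction, by Theorem~\ref{thm:exceptional} it suffices to show that if $\sigma$ charges a weak Dirichlet set, then so does $\bar\sigma$. Passing to an almost everywhere convergent subsequence, we find distinct characters $\chi_n$ of $C$, unimodular constants $c_n$ and a set $D$ with $\sigma(D)>0$ on which $c_n\chi_n\to1$.

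Since $\sigma$ is invariant under $J=H+H'$, the set $D-D$ contains a neighbourhood of zero in $J$. So $\chi_n\to1$ pointwise on an open subgroup of $J$. Integrating shows that $\chi_n$ is trivial on this subgroup for large $n$. Passing to a subsequence, we may assume that all $\chi_n$ agree on $J$ and that the characters $\chi_{n+1}\bar\chi_n$ of $K$ are distinct. The subset of $K$ on which $c_{n+1}\bar c_n\chi_{n+1}\bar\chi_n\to1$ is then a weak Dirichlet set, and its $\bar\sigma$ measure is at least $\sigma(D)$.
\end{proof}

\section{Maximal correlation}\label{sec:height}

\subsection{Proof of Theorem~\ref{thm:height}}

Each layer above the second costs at most a square root.

\begin{proposition}\label{prop:root}
Let $\X$ be ergodic, let $j\ge1$ and let $\Phi$ be the Markov operator of a self-joining of $\X$. Every unit vector $f\in L^2(\X_{j+1})\ominus L^2(\X_j)$ satisfies
\[
|\langle\Phi f,f\rangle|^2\le\big\|\Phi|_{L^2(\X_j)}\big\|_\ess .
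\]
\end{proposition}

\begin{proof}
We may assume $\X=\X_{j+1}$. Then $\X$ is a factor of an ergodic compact group extension $\W$ of $\X_j$. The factor $\W_j$ contains $\X_j$, so $\W_j=\W/L$ for a compact group $L$ of automorphisms of $\W$. Replace $\X$ by $\W$ and $\Phi$ by $\Phi\,\E(\cdot|\X)$. By Lemma~\ref{lem:natural} this preserves the hypothesis on $f$ and both sides of the inequality. So assume $\X_j=\X/L$, and put $\mathcal H=L^2(\X)\ominus L^2(\X_j)$.

Write $lf=f\circ l$ and let $Q=\int_L\langle\cdot,lf\rangle\,lf\,dl$. This is a positive operator of trace one that commutes with $L$. The kernel $q$ of $Q^{1/2}$ is a unit vector in $\mathcal H\otimes\bar{\mathcal H}$, invariant under the diagonal action of $L$.

\smallskip
\emph{Step 1: if $\theta$ is an ergodic self-joining of $\X$, then}
\begin{equation}\label{eq:square}
|\langle\Phi_\theta f,f\rangle|^2\le\langle(\Phi_\theta\otimes\Phi_\theta)q,q\rangle .
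\end{equation}
Let $\Gamma$ be the closed subgroup of $L\times L$ that preserves $\theta$. We claim that both its projections are onto. Fix $l\in L$. Since $\Phi_\theta^*$ preserves $L^2(\X_j)$, the ergodic joinings $\theta$ and $(l,1)\theta$ have the same projection to $\X\times\X_j$. Their averages under $1\times L$ therefore coincide. By uniqueness of the ergodic decomposition they lie in the same orbit of $1\times L$, so $(l,l')\in\Gamma$ for some $l'$. The second projection is handled in the same way.

Define $A,A':L^2(\Gamma)\to\mathcal H$ by $A\xi=\int\xi(l,l')\,lf$ and $A'\xi=\int\xi(l,l')\,l'f$. The claim gives $AA^*=A'A'^*=Q$, and
\[
\langle\Phi_\theta f,f\rangle=\int_\Gamma\langle\Phi_\theta(lf),l'f\rangle=\tr(A'^*\Phi_\theta A).
\]
Use the polar decompositions of $A$ and $A'$, followed by H\"older's inequality for Schatten norms. Since $\|Q^{1/4}\|_4=1$, we get
\[
|\langle\Phi_\theta f,f\rangle|\le\|Q^{1/2}\Phi_\theta Q^{1/2}\|_1\le\|Q^{1/4}\Phi_\theta Q^{1/4}\|_2 .
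\]
The square of the last norm is $\tr(\Phi_\theta Q^{1/2}\Phi_\theta^*Q^{1/2})$. As $\Phi_\theta$ is a real operator, this is the right side of \eqref{eq:square}.

\smallskip
\emph{Step 2.} Let $\Phi=\int\Phi_\theta\,dP(\theta)$ be the ergodic decomposition. By Step 1 and Jensen's inequality, it suffices to prove
\begin{equation}\label{eq:tensor}
\Big|\int\langle(\Phi_\theta\otimes\Phi_\theta)q,q\rangle\,dP(\theta)\Big|\le\big\|\Phi|_{L^2(\X_j)}\big\|_\ess\,\|q\|^2
\end{equation}
for every $L$-invariant $q\in\mathcal H\otimes\bar{\mathcal H}$.

Bounded functions whose $L$-orbits span finite-dimensional spaces are dense in $\mathcal H$. Approximating $q$ by a finite sum of tensors of such functions and averaging over $L$, we may assume that $q=\sum_ia_i\otimes\bar b_i$ is a finite sum with bounded $a_i,b_i\in\mathcal H$.

Put $h_g=\sum_iT^ga_i\cdot\bar b_i$. These functions are $L$-invariant, so they lie in $L^2(\X_j)$. They form a weakly null family, because each $a_i$ is orthogonal to $L^2(\K\X)$. For every ergodic $\theta$ the mean ergodic theorem gives
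\[
\M_g\langle\Phi_\theta h_g,h_g\rangle=\sum_{i,i'}\langle\Phi_\theta a_i,a_{i'}\rangle\overline{\langle\Phi_\theta b_i,b_{i'}\rangle}=\langle(\Phi_\theta\otimes\Phi_\theta)q,q\rangle .
\]
For the diagonal joining this reads $\M_g\|h_g\|^2=\|q\|^2$. Integrating over $\theta$ and applying \eqref{eq:ess} yields \eqref{eq:tensor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
The operator $\Phi=\Phi_\lambda^*\Phi_\lambda$ is the Markov operator of a self-joining of $\X$. By Lemma~\ref{lem:natural}, passing to this self-joining squares both $r$ and $\rho$. So it is enough to prove the inequality for $\Phi$, which is positive semidefinite and preserves each layer $L^2(\X_j)\ominus L^2(\X_{j-1})$.

Let $r_j$ be the norm of $\Phi$ on that layer. By \eqref{eq:two} we have $r_2\le\rho$. By Proposition~\ref{prop:root} we have $r_{j+1}^2\le\max(\rho,r_2,\dots,r_j)$. Hence $r_j\le\rho^{2^{2-j}}$ for all $j\geq2$, and $r=\max_{2\le j\le k}r_j$ satisfies the stated bound.
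\end{proof}

\subsection{An example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $d=k-1$. View $G$ as an $\mathbb F_2$-vector space with basis $(e_n)$ and coordinates $(x_n)$. Let $\PP_j$ be the compact group of functions $G\to\mathbb F_2$ that are possibly infinite sums of monomials $x_S=\prod_{n\in S}x_n$ with $|S|\le j$, and put $\PP_{-1}=0$. The difference operator $\Delta_gP=P(\cdot+g)-P$ maps $\PP_j$ to $\PP_{j-1}$.

For $n>d$ choose a $d$-element set $S(n)\subset\{1,\dots,n-1\}$, in such a way that every $d$-element subset of $\mathbb N$ occurs infinitely often. Put $P_0=\sum_{n>d}x_nx_{S(n)}$. Let $\X$ be the coset $P_0+\PP_d$ with Haar measure, on which $G$ acts by translating the argument. Each map $\X/\PP_{j-1}\to\X/\PP_j$, for $0\le j\le d$, is a group extension. So $\X$ is distal of height at most $k$.

\smallskip
\emph{The Kronecker factor.} An orthonormal basis of $L^2(\X)$ is given by $\chi_\xi(P_0+P)=(-1)^{\xi(P)}$, where $\xi$ runs over the continuous linear functionals on $\PP_d$. Each $\xi$ depends only on the restriction of $P$ to the span of $e_1,\dots,e_N$, for some $N$. The group $G$ permutes this basis up to signs.

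Suppose that $\xi\neq0$ vanishes on $\PP_{d-1}$. Then $\chi_\xi$ is an eigenfunction with eigenvalue $g\mapsto(-1)^{\xi(\Delta_gP_0)}$. Choose $S$ with $|S|=d$ and $\xi(x_S)=1$, and choose $n>N$ with $S(n)=S$. Then $\Delta_{e_n}P_0$ agrees with $x_S$ on the span of $e_1,\dots,e_N$. So the eigenvalue is non-trivial.

Suppose instead that $\xi(x_S)=1$ for some $S$ with $|S|<d$. For $n,n'>N$, the translate of $\xi$ by $e_n$ takes the value $\delta_{nn'}$ at $x_{n'}x_S$. So $\xi$ has an infinite orbit. The squared norms of the projections of the basis vectors to a finite-dimensional invariant subspace are summable and constant on orbits. Hence $\chi_\xi$ is orthogonal to every such subspace.

It follows that $\X$ is ergodic and $\K\X=\X/\PP_{d-1}$.

\smallskip
\emph{The joining.} Let $\lambda$ be the law of $(P,P+\ell_1\cdots\ell_d)$, where $P\in\X$ and $\ell_1,\dots,\ell_d\in\PP_1$ are independent and Haar distributed. This is a self-joining of $\X$, and $\Phi_\lambda\chi_\xi=c_\xi\chi_\xi$ with
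\[
c_\xi=\E\,(-1)^{\xi(\ell_1\cdots\ell_d)} .
\]
If $\xi$ is evaluation at $0$ then $c_\xi=1-2^{1-d}$. This gives the lower bound on $r(\lambda)$.

If $\xi\ne0$ vanishes on $\PP_{d-1}$, then $\xi(\ell_1\cdots\ell_d)$ is a non-zero multilinear form in the $\ell_i$. It is alternating because $\ell^2=\ell$. By linearity in $\ell_1$ it equals $1$ with probability at most $1/2$.

For the opposite bound, note that the vectors $\ell_1$ whose contraction with a non-zero alternating $d$-form vanishes make up a subspace of codimension at least $d$. Indeed, if the form equals $1$ at $(u_1,\dots,u_d)$, then no non-trivial combination of the $u_i$ lies in that subspace. By induction on $d$, the form equals $1$ with probability at least $\prod_{i=1}^d(1-2^{-i})$. Therefore
\[
0\le c_\xi\le1-2\prod_{i=1}^d(1-2^{-i}).
\]
This bounds the norm of $\Phi_\lambda$ on the mean zero functions in $L^2(\K\X)$, and hence bounds $\rho(\lambda)$. Note that $\prod_{i=1}^\infty(1-2^{-i})>1/4$.

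\smallskip
For the last assertion take the product of these systems and joinings over all $k\ge3$, with $\bigoplus_kG\cong G$ acting coordinatewise. The product system is ergodic and distal, and its Kronecker factor is the product of the Kronecker factors. The product joining has $r=1$ and $\rho\le1-2\prod_{i=1}^\infty(1-2^{-i})<1/2$.
\end{proof}

\section{Some open questions}\label{sec:questions}

The examples in Theorem~\ref{thm:example} use the uncountably many subgroups of finite index in $G$, so they have no direct analogue over the integers.

\begin{question}
Does $r(\lambda)\le\rho(\lambda)$ hold for every joining with an ergodic, measurably distal $\mathbb Z$ system?
\end{question}

\begin{question}
Is the exponent $2^{2-k}$ in Theorem~\ref{thm:height} exactly optimal for $k\ge4$?
\end{question}

\begin{question}
For non-abelian amenable $G$, does Theorem~\ref{thm:converse} extend to arbitrary Kronecker factors $C/H$ and $C/H'$, with $\sigma$ invariant under $H$ on the left and $H'$ on the right?
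\end{question}

\end{document}
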